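\documentclass[onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,tcolorbox}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tr}{^\intercal}
\newcommand{\mm}[1]{\langle #1\rangle}

\title{Rectangular Codes: the Threshold of Polynomial Codes\\ with Polynomially Less Storage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider computing $A\tr B$ on workers that may straggle. Each worker stores a $\frac1{pm}$ fraction of $A$ and a $\frac1{pn}$ fraction of $B$, and returns the product of what it stores. For $p=1$, polynomial codes achieve the optimum recovery threshold $mn$. For $p\ge2$, known codes need at least $2mn-1$ workers. We construct codes with the asymptotically optimal threshold $(1+o(1))mn$ for every $p\le\min\{m,n\}^{1/2-\epsilon}$. We also prove two converses that hold for arbitrary nonlinear strategies on sufficiently tall inputs. If $m=1$ or $n=1$, the optimum is exactly $pmn+p-1$, which closes a gap of a factor of $2$. In general, the optimum is at least the asymptotic rank of the block matrix product. Hence our exponent $1/2$ cannot be raised without improving the best known bound on the dual exponent of matrix multiplication.
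\end{abstract}

\section{Introduction}

Large matrix products are routinely split among many machines, and the job then runs at the pace of the slowest one. Coding across the subtasks lets the master ignore these stragglers~\cite{lee}. Such a code is measured by its \emph{recovery threshold}, the least $K$ for which the results of any $K$ workers determine the product.

Yu, Maddah-Ali and Avestimehr~\cite{poly} studied workers that store a $\frac1m$ fraction of $A$ and a $\frac1n$ fraction of $B$. Their main theorem is that the optimum threshold over a large field is $mn$, achieved by the \emph{polynomial code}. Later work~\cite{ent,matdot} also cuts the rows of the inputs. This divides the storage and the work of each worker by an integer $p$ and leaves the size of its answer unchanged. It leads to the following problem.
\begin{tcolorbox}
How far must the recovery threshold rise above $mn$ when the storage of each worker is divided by $p$?
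\end{tcolorbox}

Two schemes define the state of the art. The \emph{entangled polynomial code}~\cite{ent}, which for $m=n=1$ is the MatDot code~\cite{matdot}, achieves
\begin{equation}
K_{\textup{ent}}=pmn+p-1 .
\end{equation}
The second scheme, also from~\cite{ent}, interpolates the products of a bilinear algorithm and achieves
\begin{equation}
K_{\textup{bil}}=2R-1,
\end{equation}
where $R\ge mn$ is the rank of the product of an $m\times p$ and a $p\times n$ matrix. Both thresholds are at least $2mn-1$ once $p\ge2$. The smaller thresholds in~\cite{tang,jeong} need bounded entries or approximate recovery. On the converse side, \cite{ent} considers codes that take scalar combinations of the given blocks. Among these, $R$ is a lower bound, and $K_{\textup{ent}}$ is optimal if $m=1$ or $n=1$. For arbitrary strategies, \cite{poly,ent} give the cut-set bounds $mn$ and $p\max\{m,n\}$.

We show that, to first order, the threshold need not rise at all.
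\begin{tcolorbox}
For every $p\le\min\{m,n\}^{1/2-\epsilon}$, the optimum recovery threshold is
\begin{equation}
K^*=(1+o(1))\,mn\qquad\text{as }\min\{m,n\}\to\infty .
\end{equation}
\end{tcolorbox}

We call the construction the \emph{rectangular code}. Its outer layer is the cross subspace alignment of Jia and Jafar~\cite{csa}. The main new step is a decomposition of a thin $w\times w$ product into $(1+o(1))w^2$ short inner products. The recent bound $w^{2+o(1)}$ on its rank~\cite{openai,uznanski,avz} is not enough, because we need the leading constant to be $1$. We adapt the concavity argument of those papers so that almost no output is discarded. We then make the result exact through the non-rigidity of Kronecker powers, due to Alman~\cite{alman} (see also~\cite{kivva}). Closely related is the work of Alman and Vassilevska Williams~\cite{avw}, who split the entries of a thin product into a short private part and a small shared part. Their inner dimension goes up to $w^{0.12}$, extended to $w^{0.172}$ in~\cite{maj}. In the latter range, rank $O(w^2)$ is proved in~\cite{thin}.

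We then turn to converses for nonlinear strategies. For tall inputs, we prove that the entangled polynomial code is exactly optimal when $m=1$ or $n=1$. Using the polynomial Freiman--Ruzsa theorem~\cite{pfr}, we also show that nonlinearity gives no asymptotic gain for any $p,m,n$. Both statements fail without a tallness condition.

\section{System Model, Problem Formulation, and Main Result}

The inputs are $A\in\F_q^{s\times r}$ and $B\in\F_q^{s\times t}$, and the master wants $C=A\tr B$. There are $N$ workers. We assume that $s_0=s/p$, $r_0=r/m$ and $t_0=t/n$ are integers. The model is that of~\cite{ent}, and $p=1$ gives the model of~\cite{poly}.

\subsection{Problem Formulation}

A \emph{strategy} consists of arbitrary functions
\begin{equation}
f_i:\F_q^{s\times r}\to\F_q^{s_0\times r_0},\qquad g_i:\F_q^{s\times t}\to\F_q^{s_0\times t_0},\qquad 1\le i\le N .
\end{equation}
Worker $i$ returns $f_i(A)\tr g_i(B)$. For a set $S$ of workers, we write $f_S=(f_i)_{i\in S}$ and $g_S=(g_i)_{i\in S}$.

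\begin{definition}
A strategy is \emph{$K$-recoverable}, for $K\le N$, if the results of any $K$ workers determine $C$ for all inputs. The least such $K$ is its \emph{recovery threshold}. The minimum over all strategies is $K^*$.
\end{definition}

We use the following tensor notation. The product of a $u\times v$ and a $v\times w$ matrix is $\mm{u,v,w}$, and $I_\rho=\mm{1,\rho,1}$ is the inner product of length $\rho$. The direct sum of $M$ copies of $T$ is $M\odot T$, and $T\le S$ means that $T$ is a restriction of $S$. Thus $T\le M\odot I_\rho$ says that all outputs of $T$ are linear combinations of $M$ bilinear forms of rank at most $\rho$. The asymptotic rank is $\tilde R(T)=\lim_k\operatorname{rank}(T^{\otimes k})^{1/k}$. In terms of the usual exponents, $\tilde R(\mm{n,p,n})=n^{\omega(1,\log_np,1)}$. The dual exponent is $\alpha=\sup\{\gamma:\omega(1,\gamma,1)=2\}$.

\subsection{Main Result}

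\begin{theorem}\label{th:main}
Fix $0<\gamma<1/2$ and the characteristic of $\F_q$. There is $\delta>0$ such that the following holds whenever $\mu=\min\{m,n\}$ is sufficiently large. Suppose that $s\ge\min\{r,t\}$ and $N\ge(1+\mu^{-\delta})mn$. Let $e$ be a divisor of $r_0$ with $q^e\ge2N$, and suppose that $pe\le\mu^\gamma$. Then
\begin{equation}
mn\le K^*\le(1+\mu^{-\delta})\,mn ,
\end{equation}
and the upper bound is achieved with linear encoding and decoding.
\end{theorem}

\begin{remark}
The condition $s\ge\min\{r,t\}$ is the one in~\cite{poly}. If $q\ge2N$, take $e=1$. The rectangular code then matches the threshold and the download of the polynomial code to first order, with $p$ times less storage per worker. Small fields, including $\F_2$, cost only a factor $e\approx\log_q2N$ in the range of $p$. For another approach to small fields, see~\cite{small}.
\end{remark}

\begin{theorem}\label{th:exact}
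Let $\kappa=p(m+n)$. Every strategy has recovery threshold at least $\min\{N,\kappa-1\}$, provided that either
\begin{itemize}
\item[(a)] $N\ge2\kappa$ and $s\ge\kappa^5\min\{r,t\}$, or
\item[(b)] $s$ is sufficiently large in terms of $q,N,r,t,p,m,n$.
\end{itemize}
Consequently, under either condition, if $m=1$ or $n=1$ and $q\ge N\ge pmn$, then
\begin{equation}
K^*=\min\{N,\ pmn+p-1\}.
\end{equation}
\end{theorem}

\begin{remark}
The last statement follows because $\kappa-1=K_{\textup{ent}}$ when $m=1$ or $n=1$, and $pmn$ uncoded workers give threshold at most $N$. For arbitrary strategies, \cite[Theorem 2]{ent} showed $K^*>\frac12K_{\textup{ent}}$. Together with~\cite{poly}, Theorem~\ref{th:exact} determines $K^*$ for tall inputs whenever $\min\{p,m,n\}=1$.
\end{remark}

\begin{theorem}\label{th:rank}
If $s$ is sufficiently large in terms of $q,N,r,t,p,m,n$, then every strategy has recovery threshold at least $\tilde R(\mm{m,p,n})$.
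\end{theorem}

\begin{remark}
Let $m=n$ and $p=\lceil n^\gamma\rceil$, and fix the characteristic. For large enough $N$, $q$ and $s$, Theorem~\ref{th:rank} and the bound $K_{\textup{bil}}$ give $K^*=n^{\omega(1,\gamma,1)+o(1)}$. So Theorem~\ref{th:main} is false for every $\gamma>\alpha$. The best known bound is $\alpha\ge1/2$~\cite{avz}.
\end{remark}

\begin{remark}
We do not determine $K^*$ exactly when $p,m,n\ge2$. By the previous remark, doing so in general would determine $\omega$. Theorem~\ref{th:main} is asymptotic, and we claim nothing about practical sizes or decoding time.
\end{remark}

\section{Rectangular Code and Its Optimality}

In this section we describe the code and prove Theorem~\ref{th:main}. The decomposition that it uses is constructed in Appendix~\ref{app:dec}.

\subsection{Motivating Example}

Let $p=2$ and let $m=n$ be large. Brockett and Dobkin~\cite{bd} showed that $\mm{n,2,n}$ has rank $(1+o(1))n^2$. By squaring and tiling, so does $\mm{n,4,n}$. Hence $C$ is a linear function of $M=(1+o(1))n^2$ products $X_j\tr Y_j$ whose factors have $s/4$ rows.

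Interpolating the $X_j$ by one polynomial and the $Y_j$ by another gives threshold $2M-1$. But each worker has room for two such pairs. We can interpolate the two halves of the list separately and let the worker add the two products. With suitable weights the unwanted terms of the two halves overlap, and about $3M/2$ workers suffice. With room for $J$ pairs, about $(1+1/J)M$ suffice.

\subsection{General Rectangular Code}

The example uses the following code of Jia and Jafar~\cite{csa}.

\begin{lemma}\label{lem:csa}
Suppose that $C$ is a linear function of $M$ products $X_j\tr Y_j$, where $X_j\in\F_q^{h\times r_0}$ is linear in $A$ and $Y_j\in\F_q^{h\times t_0}$ is linear in $B$. If $q\ge N+M$, then workers that store matrices with $Jh$ rows can deliver $C$ from any $M+\lceil M/J\rceil-1$ results.
\end{lemma}
\begin{proof}
Choose distinct points $z_1,\dots,z_M,x_1,\dots,x_N$. Split the indices $j$ into $J$ groups $\Gamma$ of size at most $\lceil M/J\rceil$, and let
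\[
X_\Gamma(x)=\prod_{j\in\Gamma}(x-z_j)\sum_{j\in\Gamma}\frac{X_j}{x-z_j},\qquad
Y_\Gamma(x)=\sum_{j\in\Gamma}\frac{Y_j}{x-z_j}.
\]
Worker $i$ stacks the matrices $X_\Gamma(x_i)$, and likewise the $Y_\Gamma(x_i)$. It therefore returns $H(x_i)$, where $H=\sum_\Gamma X_\Gamma\tr Y_\Gamma$. The polynomial $H(x)\prod_j(x-z_j)$ has degree at most $M+\lceil M/J\rceil-2$, so the master can interpolate it. The residue of $H$ at $z_j$ is a known nonzero multiple of $X_j\tr Y_j$.
\end{proof}

To let $p$ grow polynomially, we need the following decomposition.

\begin{proposition}\label{pr:dec}
For every field and every $0<\gamma<1/2$, there are $\delta>0$ and an integer $w_0\ge2$ such that every sufficiently large power $w$ of $w_0$ satisfies
\begin{equation}
\mm{w,Q,w}\le M\odot I_\rho
\end{equation}
for some $Q\le\sqrt w$, $\rho\le Qw^{-\gamma}$ and $M\le(1+w^{-\delta})w^2$.
\end{proposition}

We now construct the code, first for $e=1$. Choose $\gamma'<1/2$ and $\epsilon>0$ with $\gamma'(1-\epsilon)>\gamma+\epsilon$. Apply Proposition~\ref{pr:dec} over the prime field with exponent $\gamma'$, taking for $w$ the largest power of $w_0$ not exceeding $\mu^{1-\epsilon}$.

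Cut $A$ into $Q\times m$ blocks and $B$ into $Q\times n$ blocks, padding with zeros. Since $Q\le\mu\le s$, the blocks have $\lceil s/Q\rceil\le2s/Q$ rows. Cover the $m\times n$ blocks of $C$ by $\lceil m/w\rceil\lceil n/w\rceil$ tiles of size $w\times w$, and apply the decomposition to each tile. A form of rank at most $\rho$, evaluated on blocks, is a single product $X\tr Y$ whose factors have $h\le2sw^{-\gamma'}$ rows. The number of products is at most
\[
(1+\mu^{-\epsilon})^2(1+w^{-\delta})\,mn=(1+\mu^{-\Omega(1)})\,mn .
\]
Apply Lemma~\ref{lem:csa} with $J=\lceil\mu^\epsilon\rceil$. For large $\mu$, each worker stores $Jh\le s\mu^{-\gamma}\le s_0/e$ rows, and the threshold is $(1+\mu^{-\Omega(1)})mn$.

For general $e$, read each run of $e$ entries in a row of $A$ as one element of $\F_{q^e}$, and leave $B$ as it is. The product over $\F_{q^e}$ is then $C$, packed in the same way. Run the above code over $\F_{q^e}$. A worker must multiply an $\frac{r_0}e\times Jh$ matrix by a $Jh\times t_0$ matrix over $\F_{q^e}$. Replace each entry of the first by its $e\times e$ multiplication matrix, and each entry of the second by its column of coordinates. This gives one product over $\F_q$ with inner dimension $eJh\le s_0$, as the model requires.

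\subsection{Optimality of Rectangular Code for Recovery Threshold}

The lower bound is the cut-set argument of~\cite{poly}. Since $s\ge\min\{r,t\}$, all $q^{rt}$ matrices occur as $C$. Each result takes at most $q^{rt/(mn)}$ values, so $K^*\ge mn$. This proves Theorem~\ref{th:main}.

\section{Converses for Nonlinear Strategies}

\subsection{Proof of Theorem~\ref{th:exact}(a)}

Suppose that a strategy is $K$-recoverable for $K=\kappa-2$. Clearly $K\ge1$, and by symmetry we may assume $t\le r$. Fix disjoint sets $\mathcal N_1,\mathcal N_2$ of $K$ workers each. Let $A$ and $B$ be uniform, and measure entropy in base $q$.

Let $h_k$ be the average of $H(f_S(A))$ over the $k$-subsets $S$ of $\mathcal N_1$. Then $h_1\le sr/(pm)$. Also $h_K=sr$, because $f_{\mathcal N_1}(A)$ determines $A\tr B$ for every $B$. Let $Z$ be any function of $A$. By Han's inequality~\cite{ct}, the average of $H(f_S(A)\mid Z)/k$ is nonincreasing in $k$. Expanding $H(f_S(A)\mid Z)=H(f_S(A))-H(Z)+H(Z\mid f_S(A))$, as in multilevel diversity coding~\cite{yz}, gives
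\begin{equation}\label{eq:han}
\frac{h_k}k-\frac{h_{k+1}}{k+1}\ge\frac{H(Z)}{k(k+1)}-\frac1k\,\mathbb E_{|S|=k}H(Z\mid f_S(A)).
\end{equation}
The same holds for $B$ and $\mathcal N_2$.

Fix $1\le k<K$ and put $j=K-k$. We find a subspace on which $k$ workers nearly know $A$, and modulo which $j$ workers nearly know $B$. For a subspace $V\subseteq\F_q^s$, let $A|_V$ be the restriction of $A\tr$ to $V$, and set
\[
\Phi(V)=\mathbb E_{|S|=k}H(A|_V\mid f_S(A)).
\]
Then $\Phi(V+V')\le\Phi(V)+\Phi(V')$.

Take a $j$-subset $T$ of $\mathcal N_2$ and a value $v$ of $g_T$. Let $V_{T,v}$ be spanned by the columns of all $B$ with $g_T(B)=v$. Suppose that $A$ and $A'$ agree on $f_S$, and that $f_i(A)\tr v_i=f_i(A')\tr v_i$ for all $i\in T$. For every such $B$, the $K$ workers in $S\cup T$ give the same results on $(A,B)$ and on $(A',B)$. Hence $A$ and $A'$ agree on $V_{T,v}$, and so $\Phi(V_{T,v})\le jr_0t_0$.

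Let $V_k$ maximize $\lambda\dim V-\Phi(V)$, where $\lambda=r/(2\kappa(k+1))$. Comparing $V_k$ with $0$ and with $V_k+V_{T,v}$ gives
\[
\Phi(V_k)\le\lambda\dim V_k,\qquad \dim\big((V_k+V_{T,v})/V_k\big)\le jr_0t_0/\lambda .
\]
The second inequality implies $H(B\bmod V_k\mid g_T(B))\le tjr_0t_0/\lambda$ for every $T$.

Put $\theta_k=\dim V_k/s$, and define
\[
X=\frac1K+\sum_{k=1}^{K-1}\frac{\theta_k}{k(k+1)},\qquad
Y=\frac1K+\sum_{k=1}^{K-1}\frac{1-\theta_k}{(K-k)(K-k+1)} .
\]
Sum \eqref{eq:han} over $k$ with $Z=A|_{V_k}$. Sum its analogue for $B$ at level $K-k$ with $Z=B\bmod V_k$. We obtain
\[
\Big(1-\frac1{2\kappa}\Big)X\le\frac1{pm},\qquad
Y\le\frac1{pn}+\frac{\kappa^3t}{smn}.
\]
Since $pm\le\kappa-1$, $p^2n\le\kappa^2/2$ and $s\ge\kappa^5t$, it follows that $(pm)^2X+(pn)^2Y\le\kappa+1$.

The coefficient of $\theta_k$ in this expression decreases with $k$. So its minimum over $[0,1]^{K-1}$ is attained at $\theta_k=\mathbf 1[k\ge k^*]$ for some $1\le k^*\le K$. By the Cauchy--Schwarz inequality, that minimum is
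\[
\frac{(pm)^2}{k^*}+\frac{(pn)^2}{K+1-k^*}\ge\frac{\kappa^2}{\kappa-1}>\kappa+1 ,
\]
a contradiction. The proof used only the sizes of what a worker stores and returns, so it also covers workers that do something other than multiply.

\subsection{Proofs of Theorem~\ref{th:exact}(b) and Theorem~\ref{th:rank}}

Call a strategy \emph{additive} if its encoders and decoders are linear over the prime field $\F_0$ of $\F_q$. The next two statements are proved in Appendices~\ref{app:lin} and~\ref{app:one}.

\begin{proposition}\label{pr:lin}
Fix $q,N,r,t,p,m,n$ and $\epsilon>0$, and let $s$ be sufficiently large. If a $K$-recoverable strategy exists, then there is a $K$-recoverable additive strategy, with the same $s_0,r_0,t_0$, for inputs with $s'\ge(1-\epsilon)s$ rows.
\end{proposition}

\begin{lemma}\label{lem:one}
If an additive strategy on $N$ workers is $(N-1)$-recoverable for inputs with $s'$ rows, then $s'(m+n)\le Ns_0$.
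\end{lemma}

For Theorem~\ref{th:exact}(b), suppose that the threshold $K$ is less than $N$. Apply both statements to $K+1$ of the workers, with $\epsilon<1/\kappa$. They give $K+1\ge(1-\epsilon)\kappa>\kappa-1$, so $K\ge\kappa-1$.

For Theorem~\ref{th:rank}, Proposition~\ref{pr:lin} gives $\mm{r,s',t}\le K\odot\mm{r_0,s_0,t_0}$ as $\F_0$-bilinear maps. Let $k=[\F_q:\F_0]$. Since $\F_q\otimes_{\F_0}\F_q\cong\F_q^k$, extending scalars gives
\[
k\odot\mm{r,s',t}\le kK\odot\mm{r_0,s_0,t_0}\quad\text{over }\F_q .
\]
By Strassen's duality theorem~\cite{strassen}, $\tilde R(T)$ is the maximum of $\phi(T)$ over all maps $\phi$ that are monotone under restriction, additive under $\oplus$, multiplicative under $\otimes$, and equal to $1$ on $I_1$. For such a map, $\phi(I_h)=h^y$ with $0\le y\le1$. Hence
\[
K\ge\phi(\mm{m,1,n})\,(s'/s_0)^y\ge(1-\epsilon)\,\phi(\mm{m,p,n}).
\]
As $K$ is an integer, a small enough $\epsilon$ gives the theorem.

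\subsection{Necessity of Tall Inputs}

Suppose that $s_0<\min\{r_0,t_0\}$ and $q\ge N$. Let worker $i$ store $[\,\mathrm{Id}\ \ F_i\,]$ and $[\,\mathrm{Id}\ \ G_i\,]$, where $\mathrm{Id}$ is the $s_0\times s_0$ identity and $F_i,G_i$ are Reed--Solomon shares of the entries of $A,B$. Its result contains $F_i\tr$ and $G_i$. So the master recovers both inputs from any
\[
\left\lceil\frac{p\max\{m,n\}}{1-s_0/\min\{r_0,t_0\}}\right\rceil
\]
results, and can multiply them itself. For square inputs with $m=n=1$ and $p\ge4$, this number is $p+2<2p-1$. For $p=m=n$ and $s_0\le\min\{r_0,t_0\}/2$, it is at most $2n^2$. The first example shows that Theorem~\ref{th:exact} is false under the condition $s\ge\min\{r,t\}$ alone. If instead $s_0$ is much smaller than $r_0,t_0$ and $p<\min\{m,n\}$, the threshold is below $mn$, so Theorem~\ref{th:rank} also needs tall inputs.

\appendices

\section{Proof of Proposition~\ref{pr:dec}}\label{app:dec}

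We view a tensor $T$ as a bilinear map whose third leg is the output, and write $|T|$ for the dimension of that leg. For every tensor below, the values span the output leg. We write $T\trianglelefteq S$ for degeneration, and $\oplus_i$ for a sum in which leg $i$ is shared and the other legs are disjoint.

Let $P_{a,b}=\sum_{i\le a,\,j\le b}e_i\otimes e_j\otimes e_{i+j-1}$, and let $P'_{a,b}$ be this tensor with legs $2$ and $3$ exchanged. We use the following degenerations, which come from~\cite{openai}. They are stated in this form, over every field, as (D1)--(D4) in~\cite{avz}, and they remain true when the legs are permuted:
\begin{align}
P_{a,b}&\trianglelefteq(a+b-1)\odot I_1,\tag{D1}\\
(T_1\oplus\dots\oplus T_k)\otimes P_{1,u}&\trianglelefteq(T_1\oplus_1\dots\oplus_1T_k)\otimes P_{k,u},\tag{D2}\\
P_{a,b+1}\oplus_1P_{a,b-1}&\trianglelefteq P_{a,b}\oplus_1P_{a,b}\qquad(b\ge2),\tag{D3}\\
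P_{a,b}\oplus_1P'_{a,b}\oplus_1P_{a,b}&\trianglelefteq P_{a,3b+a-1}.\tag{D4}
\end{align}
In (D3) and (D4), the two sides have the same dimension on every leg. We also use that $\mm{w,\lceil\sqrt w\rceil,w}$ has rank $w^{2+o(1)}$ over every field~\cite[Theorem 1.2]{avz}.

\subsection{Conversions That Keep Almost All Outputs}

Write $S\succeq T$ if there is a constant $c_0$ such that, for all large $L$, there are integers $M\le c_0^L$ and $M'$ with
\[
M'\odot T^{\otimes L}\trianglelefteq M\odot S^{\otimes L},\qquad M'|T|^L\ge(1-o(1))M|S|^L .
\]
This relation is transitive and respects tensor products. It holds whenever $T\trianglelefteq S$ and $|T|=|S|$, and it holds in both directions between $T$ and $k\odot T$. For every $T$ there is a $\rho$ with
\begin{equation}\label{eq:triv}
T\le|T|\odot I_\rho,\qquad |T|\odot I_1\le T\otimes I_\rho .
\end{equation}
For the first relation, compute each output separately. For the second, write each basis vector of the output leg as a sum of values of $T$, and give each of these values its own term of the inner product.

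Put $x=\gamma/2$ and $d(\mm{u,v,w})=\log v-x\log(uw)$, with natural logarithms.

\begin{lemma}\label{lem:gain}
There are matrix multiplication tensors $U\succeq V$ with $d(V)>d(U)$.
\end{lemma}
\begin{proof}
Suppose not. With $U,V$ ranging over matrix multiplication tensors, define
\[
D(T)=\sup\{(d(V)-d(U))/k:\ k\ge1,\ T^{\otimes k}\otimes U\succeq V\}.
\]
Then $D$ is monotone under $\succeq$ and is unchanged when the two inputs are exchanged. It satisfies
\[
D(S\otimes T)\ge D(S)+D(T),\qquad D(T^{\otimes k})=kD(T),\qquad D(T\otimes U)=D(T)+d(U).
\]
Our assumption says that $D(I_1)=0$. Hence $D$ is finite by \eqref{eq:triv}, and $D(P_{a,b})\le0$ by (D1).

\emph{Step 1: $\Psi(T)=|T|(D(T)+x\log|T|)$ is superadditive under $\oplus_1$.} Let $T$ be the $\oplus_1$-sum of tensors $T_i$, and let $\pi_i=|T_i|/|T|$. Choose integers $J$ and $J_i$ with $J_i/J$ slightly below $\pi_i$, and put $J'=J-\sum_iJ_i$.

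The power $T^{\otimes JL}$ is a $\oplus_1$-sum indexed by words. Keep the words in which each letter $i$ occurs at least $J_iL$ times. By the law of large numbers, they carry a $1-o(1)$ fraction of the outputs. Their number $k$ is $o(u^L)$ for an integer $u$, where $(\log u)/J$ tends to the entropy $H(\pi)$ as $J\to\infty$ and $J_i/J\to\pi_i$. By (D1) and (D2), $k+u^L-1$ copies of $T^{\otimes JL}$ degenerate to the direct sum of the kept words, tensored with $\mm{1,1,u^L}$. Each word has $J'L$ surplus factors, which we remove with \eqref{eq:triv}. Thus, for a $\rho$ that depends only on the $T_i$,
\[
T^{\otimes J}\otimes I_\rho^{\otimes J'}\succeq\mm{1,1,u}\otimes\bigotimes_iT_i^{\otimes J_i}.
\]
In the limit, $D(T)\ge\sum_i\pi_iD(T_i)-xH(\pi)$, which is the claim.

\emph{Step 2: $\exp D$ is superadditive under $\oplus_3$.} Let $T$ be the $\oplus_3$-sum of tensors $T_i$. Choose positive integers $J_i$ with sum $J$, and let $k$ be their multinomial coefficient. Then $T^{\otimes JL}$ restricts to a $\oplus_3$-sum of $k^L$ tensors, each isomorphic to $\bigotimes_iT_i^{\otimes J_iL}$. Apply (D1) and (D2) with the shared leg as the output and with $u=(k-1)^L$. From $k^L+(k-1)^L-1$ copies of $T^{\otimes JL}$ we obtain $k^L$ copies of $I_u\otimes\bigotimes_iT_i^{\otimes J_iL}$. Hence
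\[
JD(T)\ge\log(k-1)+\sum_iJ_iD(T_i).
\]
The claim follows on letting $J\to\infty$ with $J_i/J$ tending to $\exp D(T_i)/\sum_j\exp D(T_j)$.

Both steps hold with equality for a sum of two equal summands, because $T\oplus_1T=T\otimes\mm{1,1,2}$ and $T\oplus_3T=T\otimes I_2$.

\emph{Step 3: concave sequences.} Let $a\ge1$. Suppose that $F$ and $G$ are concave sequences on the positive integers, that $F(3b+a-1)\ge2F(b)+G(b)$, and that the same holds with $F$ and $G$ exchanged. We claim that there is a number $\sigma$ such that all increments of $F$ and $G$ are at least $\sigma$, and
\begin{equation}\label{eq:slope}
F(b)+G(h)\le\sigma(a+b+h-1)\quad\text{for all }b,h .
\end{equation}
The increments decrease to limits $\sigma_F$ and $\sigma_G$. The ratio $(F(b)+G(b))/(2b+a-1)$ does not decrease under $b\mapsto3b+a-1$, so it is at most its limit $(\sigma_F+\sigma_G)/2$. In particular, both limits are finite. Dividing the two hypotheses by $b\to\infty$ gives $\sigma_F=\sigma_G=:\sigma$. This proves \eqref{eq:slope} for $b=h$. The general case follows because $F(b)-\sigma b$ and $G(h)-\sigma h$ are nondecreasing.

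\emph{Step 4: growth along the diagonal.} Write $\varphi(a,b)=D(P_{a,b})$ and $\psi(a,h)=D(P'_{a,h})$. Fix $a$. By Step 1, (D3) and (D4), Step 3 applies to $F(b)=\Psi(P_{a,b})$ and $G(h)=\Psi(P'_{a,h})$. Call the resulting slope $\sigma_a$. For $h=a+b-1$, both of these tensors have $h$ outputs. Set
\[
\Pi(a,b)=\frac{F(b)+G(h)}h=\varphi(a,b)+\psi(a,h)+2x\log h .
\]
Then $\Pi(a,b)\le2\sigma_a$, and $(h+1)\Pi(a,b+1)\ge h\Pi(a,b)+2\sigma_a$. So $\Pi(a,b)$ is nondecreasing in $b$.

Next fix $h$. If the first leg of $P_{h,a}$ or $P'_{h,a}$ is made the output, we get $P'_{a,h}$, up to exchanging the inputs. By Step 2, (D3) and (D4), Step 3 therefore applies with parameter $h$ when both sequences are $a\mapsto\exp\psi(a,h)$. This gives
\[
\psi(a+1,h)\ge\psi(a,h)+\log\Big(1+\frac2{2a+h-1}\Big).
\]
Taking $h=2a$ and using $\varphi(a+1,a)=\varphi(a,a+1)$, we get
\[
\Pi(a+1,a+1)\ge\Pi(a+1,a)\ge\Pi(a,a+1)+\log\frac{4a+1}{4a-1}\ge\Pi(a,a)+\frac12\log\frac{a+1}a .
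\]
Since $\Pi(1,1)=0$, it follows that $\Pi(a,a)\ge\frac12\log a$.

On the other hand, $F(1)=0$ because $P_{a,1}=\mm{a,1,1}$, and $\varphi\le0$. So for every $k\ge1$,
\[
\tfrac12\log a\le2\sigma_a\le\frac{2F(ka+1)}{ka}\le\gamma\Big(1+\frac1k\Big)\log((k+1)a).
\]
As $\gamma<1/2$, this fails when $k$ and then $a$ are large.
\end{proof}

\subsection{An Approximate Decomposition}

\begin{lemma}\label{lem:border}
For every $0<\gamma<1/2$ and $\eta>0$, there are arbitrarily large $w$ such that $\mm{w,Q,w}\trianglelefteq R\odot I_\rho$ with $Q\le\sqrt w$, $\rho\le Qw^{-\gamma}$ and $R\le(1+\eta)w^2$.
\end{lemma}
\begin{proof}
Take $U\succeq V$ from Lemma~\ref{lem:gain}. After tensoring with the transposed relation, we have $U=\mm{u_0,v_0,u_0}$ and $V=\mm{u_1,v_1,u_1}$ with $v_1/v_0>(u_1/u_0)^\gamma$. Comparing the dimensions of the first legs in the definition of $\succeq$ gives $v_1/v_0\le u_1/u_0$. Hence $u_1>u_0$.

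After replacing $U$ and $V$ by a high power, we can choose integers $u\ge u_1/u_0$ and $v\le v_1/v_0$ with $u^\gamma<v<\sqrt u$. Under $\succeq$, the outer dimensions may be increased, by tiling, and the inner dimension may be decreased. So $U\succeq U\otimes T$, where $T=\mm{u,v,u}$.

For large $L$, take $M$ and $M'$ from the definition of this relation. Then $M'\le c_0^L$, and $\lambda=\lceil M/M'\rceil$ is at most $(1+o(1))u^{2L}$. The tensor $X=(M')^2\odot U^{\otimes L}$ satisfies $X\otimes T^{\otimes L}\trianglelefteq\lambda\odot X$. Iterating $k$ times gives $X\otimes T^{\otimes kL}\trianglelefteq\lambda^k\odot X$.

Put $\rho=v_0^L$. The right side is a restriction of $\lambda^k|X|\odot I_\rho$. The left side restricts to $\mm{w,Q,w}$, where $w=M'u_0^Lu^{kL}$ and $Q=\rho v^{kL}$. A large fixed $k$ ensures $Q\le\sqrt w$ and $Q/\rho\ge w^\gamma$. Finally, $\lambda^k|X|\le(1+o(1))w^2$ as $L\to\infty$.
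\end{proof}

\subsection{An Exact Decomposition}

Choose $\gamma<\gamma_1<1/2$, then $\theta>0$ with $\gamma_1-7\theta>\gamma$, and then $\eta>0$ with $\eta^\theta\le1/4$. Take $w_1,Q_1,\rho_1,R$ from Lemma~\ref{lem:border} with exponent $\gamma_1$ and with $w_1$ large. Work over the field of Laurent series in $\varepsilon$. The degeneration gives a vector $\mathbf f$ of $R$ forms of rank at most $\rho_1$, and a $w_1^2\times R$ matrix $W$, such that
\[
W\mathbf f=\mathbf c+O(\varepsilon),
\]
where $\mathbf c$ lists the outputs of $\mm{w_1,Q_1,w_1}$. The matrix $W$ has full row rank. After permuting rows and columns, $W=W_1W_2W_3$, where $W_1,W_2$ are square and triangular and $W_3=[\,\mathrm{Id}\ \ \Gamma\,]$.

As in~\cite{alman,kivva}, we split each $W_i^{\otimes L}$ into a sparse part and a part of low rank. Its rows and columns are indexed by words.
\begin{itemize}
\item For $i=1,2$, zero out the rows and columns whose sum of letters differs from the mean by more than $\theta L/2$. By Hoeffding's inequality, they form an exponentially small fraction. By triangularity, the two words indexing any remaining nonzero entry differ in at most $\theta L$ places.
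\item For $i=3$, zero out the columns that have at least $\theta L$ letters from $\Gamma$. There are at most $(2\eta^\theta)^Lw_1^{2L}\le2^{-L}w_1^{2L}$ of them.
\end{itemize}
Each of the resulting matrices $S_i$ has at most $(2R^\theta)^L$ nonzero entries per row. Let $S=S_1S_2S_3$ and $\nu=w_1^L$. Then $\Lambda=W^{\otimes L}-S$ has rank at most $\nu^{2-\Omega(1)}$, and
\[
\mathbf c^{\otimes L}+O(\varepsilon)=S\mathbf f^{\otimes L}+\Lambda\mathbf f^{\otimes L}.
\]

All poles here have order $O(L)$. A matrix of rank $k$ with poles of order at most $h$ has a constant term of rank at most $(h+1)k$. Indeed, by the Smith normal form, $\varepsilon^h$ times the matrix is a sum of $k$ outer products of power series vectors. Apply this to each form in $S\mathbf f^{\otimes L}$, and to the matrix whose rows are the coefficient vectors of the forms in $\Lambda\mathbf f^{\otimes L}$.

Put $Q_*=Q_1^L\le\sqrt\nu$. For large $L$, we find that each output of $T=\mm{\nu,Q_*,\nu}$ is a form of rank at most $\rho_*\le Q_*\nu^{7\theta-\gamma_1}$, plus an element of one fixed space of dimension at most $\nu^{2-c}$. Here $c>0$ does not depend on $L$. Every form on these inputs has rank at most $\nu Q_*$, so
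\begin{equation}\label{eq:gadget}
T\le(\nu^2\odot I_{\rho_*})\oplus(\lfloor\nu^{2-c}\rfloor\odot I_{\nu Q_*}).
\end{equation}

It remains to shorten the second summand. Fix $k$ with $(\gamma_1-7\theta)k\ge\gamma(k+3)$. Let $w=\nu^{k+3}$ and $Q=Q_*^k\le\sqrt w$, so that
\[
\mm{w,Q,w}=T^{\otimes k}\otimes\mm{\nu^3,1,\nu^3}.
\]
Apply \eqref{eq:gadget} to the $k$ factors in turn, each time continuing only with the first summand. At the end we have $w^2$ forms of rank at most $\rho=\rho_*^k\le Qw^{-\gamma}$.

At step $i$, the second summand leaves at most $\nu^{2i-c}$ copies of
\[
I_{\rho_*^{i-1}}\otimes\mm{w',\,\nu Q_*^{k-i+1},\,w'},\qquad w'=\nu^{k-i+3}.
\]
Since $\nu Q_*^{k-i+1}\le\sqrt{w'}$, each copy is computed by $(w')^{2+o(1)}$ forms of rank at most $\rho$. All steps together add $w^2\nu^{-c+o(1)}$ forms. This proves the proposition with $w_0=w_1^{k+3}$.

\section{Proof of Proposition~\ref{pr:lin}}\label{app:lin}

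Let $\chi$ be a nontrivial additive character of $\F_0$. We use the following consequence of the Balog--Szemer\'edi--Gowers theorem~\cite{tv} and the polynomial Freiman--Ruzsa theorem~\cite[Theorem 1.1]{pfr}. Suppose that $E\subseteq\F_0^\nu$ has at least $\xi|E|^3$ additive quadruples, where $\xi\le1/2$. Then a coset of some subspace $H$ with $|H|\le|E|$ contains at least $\xi^{c_1}|E|$ points of $E$. The constant $c_1$ depends only on $\F_0$.

The next lemma is the approximate duality of~\cite{blr,bdl}. We include its proof in the form that we need.

\begin{lemma}\label{lem:dual}
Fix $\beta,\eta>0$ and let $\nu$ be large. Suppose that $\mathcal X,\mathcal Y\subseteq\F_0^\nu$ satisfy $|\mathbb E_{x\in\mathcal X,y\in\mathcal Y}\chi(x\cdot y)|\ge\beta$. Then $x\cdot y$ is constant on a product of subsets of $\mathcal X$ and $\mathcal Y$, each of relative size at least $2^{-\eta\nu}$.
\end{lemma}
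\begin{proof}
Let $b(x)=|\mathbb E_{y\in\mathcal Y}\chi(x\cdot y)|$, $\tau_0=\beta/2$ and $\tau_{j+1}=\tau_j^2/2$. The set $E_0=\{x\in\mathcal X:b(x)\ge\tau_0\}$ has relative size at least $\tau_0$.

Suppose that $b\ge\tau_j$ on $E_j$. By the Cauchy--Schwarz inequality, $\mathbb E_{x,x'\in E_j}b(x-x')\ge\tau_j^2$. So $b(x-x')\ge\tau_{j+1}$ for at least a $\tau_{j+1}$ fraction of the pairs. Sort these differences into $O(\nu)$ dyadic classes by their number of representations. Let $E_{j+1}$ be the class that accounts for the most pairs. For bounded $j$, it accounts for an $\Omega(1/\nu)$ fraction of all pairs.

Fix a large constant $J$. Some $j<J$ satisfies $|E_{j+1}|\le|\F_0|^{\nu/J}|E_j|$. Then $E_j$ has $\Omega(\nu^{-2})|\F_0|^{-\nu/J}|E_j|^3$ additive quadruples. If $J$ is large enough, some coset $v+H$ with $|H|\le|E_j|$ therefore contains a fraction $\zeta\ge2^{-\eta\nu/2}$ of $E_j$.

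If a coset of $H$ contains a fraction $\zeta'$ of $E_{i+1}$, then an $\Omega(\zeta'/\nu)$ fraction of the pairs in $E_i$ have their difference in that coset. Hence some coset of $H$ contains an $\Omega(\zeta'/\nu)$ fraction of $E_i$. Descending to $E_0$, some coset of $H$ contains a fraction $\zeta\nu^{-O(1)}$ of $\mathcal X$.

Let $\zeta''$ be the largest fraction of $\mathcal Y$ in a coset of $H^\perp$. Parseval's identity gives
\[
\zeta|E_j|\tau_j^2\le\sum_{z\in v+H}b(z)^2\le|H|\,\zeta'',
\]
so $\zeta''\ge\zeta\tau_j^2$. Choose $x_0$ and $y_0$ in the two popular cosets. On their product, $x\cdot y=x\cdot y_0+x_0\cdot y-x_0\cdot y_0$. Fixing the values of $x\cdot y_0$ and $x_0\cdot y$ costs a further factor $|\F_0|$ on each side.
\end{proof}

Now take a $K$-recoverable strategy. Set $\hat A=(A,f_1(A),\dots,f_N(A))$, and define $\hat B$ likewise. Let $\star$ apply the product $X\tr Y$ in each coordinate. Then $\hat A\star\hat B$ consists of $C$ and the $N$ results. It lies in an $\F_0$-space $\mathbb G$ whose size does not depend on $s$.

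For each linear functional $\Lambda$ on $\mathbb G$, the map $\Lambda(\hat A\star\hat B)$ is bilinear in $(\hat A,\hat B)$. It can thus be written as a dot product of injective images of $\hat A$ and $\hat B$ in $\F_0^\nu$, with $\nu=\Theta(s)$.

Start from the set of all input pairs. Suppose that, on the current product set, some $\Lambda(\hat A\star\hat B)$ is nonconstant and $|\mathbb E\chi(\Lambda(\hat A\star\hat B))|\ge1/|\mathbb G|$. Then use Lemma~\ref{lem:dual} to pass to a smaller product set on which it is constant. The space $\mathcal N$ of constant functionals grows each time, so this stops after at most $\dim\mathbb G$ steps. We are left with sets of inputs $\mathcal X$ and $\mathcal Y$, each of density at least $2^{-O(\eta s)}$.

Let $\mathbb L\subseteq\mathbb G$ be the annihilator of $\mathcal N$. On $\mathcal X\times\mathcal Y$, the values of $\hat A\star\hat B$ lie in one coset of $\mathbb L$. Every point of this coset is attained, since by Fourier inversion its probability is at least
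\[
\frac1{|\mathbb G|}\Big(|\mathcal N|-\frac{|\mathbb G|-|\mathcal N|}{|\mathbb G|}\Big)>0 .
\]
So every element of $\mathbb L$ is a difference of two attained values. If it vanishes at $K$ workers, then its first coordinate vanishes too. Hence, for every set of $K$ workers, one additive decoder is correct on all of $\mathbb L$.

Let $\mathbb U$ be the group generated by the differences $\hat A-\hat A'$ with $A,A'\in\mathcal X$, and define $\mathbb W$ from $\mathcal Y$ in the same way. The product $(\hat A-\hat A')\star(\hat B-\hat B')$ is an alternating sum of four attained values, so it lies in $\mathbb L$. Thus $\mathbb U\star\mathbb W\subseteq\mathbb L$. Choose additive sections of the projections of $\mathbb U$ and $\mathbb W$ onto their first coordinates. These sections are additive encoders that are correct on the images of the two projections.

Each image has codimension $O(\eta s)$ over $\F_0$. Every $\F_0$-linear functional on $\F_q^{s\times r}$ has the form $A\mapsto\mathrm{Tr}_{\F_q/\F_0}\operatorname{tr}(M\tr A)$, and it vanishes if the columns of $A$ are orthogonal to those of $M$. So the first image contains all matrices with columns in some $\F_q$-subspace $U$ of codimension $O(\eta s)$. The second image gives a subspace $W$ in the same way.

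The dot product on $U\times W$ has rank $s'\ge s-O(\eta s)$. Choose $s\times s'$ matrices $P$ and $P'$, with columns in $U$ and $W$, such that $P\tr P'=\mathrm{Id}$. Encoding $PA$ and $P'B$ gives an additive strategy for inputs $A,B$ with $s'$ rows. A small enough $\eta$ completes the proof.

\section{Proof of Lemma~\ref{lem:one}}\label{app:one}

We use the Harder--Narasimhan technique of choosing extremal pairs of subspaces. Let $\mathcal A\subseteq(\F_q^{s_0\times r_0})^N$ and $\mathcal B\subseteq(\F_q^{s_0\times t_0})^N$ be the images of the encoders, which are injective. Write $x\star y=(x_i\tr y_i)_i$, and let $\mathbb L$ be the group generated by $\mathcal A\star\mathcal B$. All decoders agree on $\mathbb L$. Since any one worker may straggle, they vanish on the elements of $\mathbb L$ that have a single nonzero coordinate.

Call a pair of subgroups $(X,Y)$ of the two ambient spaces \emph{admissible} if $X\star Y\subseteq\mathbb L$. Its \emph{size} is the point $(\log_q|X|/r_0,\ \log_q|Y|/t_0)$. For example, $(\mathcal A,\mathcal B)$ is admissible of size $(s'm,s'n)$. We need three facts.
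\begin{enumerate}
\item If $(X,Y)$ and $(X',Y')$ are admissible, then so are $(X+X',Y\cap Y')$ and $(X\cap X',Y+Y')$. The sum of the two sizes is unchanged.
\item Every admissible pair has the same size as an admissible \emph{product} pair $(\prod_iX_i,\prod_iY_i)$. Let $X_i$ consist of the $i$th coordinates of the elements of $X$ that vanish before position $i$. Let $Y_i$ consist of the $i$th coordinates of the elements of $Y$ that vanish after position $i$. For such elements, $x\star y$ is supported on position $i$, which gives admissibility.
\item Let $(X,Y)$ be an admissible product pair, and let $(a,b)$ be the size of $(\mathcal A\cap X,\mathcal B\cap Y)$. Then $\frac a{s'm}+\frac b{s'n}\le1$. Indeed, each element of $X\star Y$ is a sum of elements of $\mathbb L$ with one nonzero coordinate, so it decodes to zero. The columns of the corresponding inputs therefore span orthogonal subspaces of $\F_q^{s'}$.
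\end{enumerate}

Consider the convex hull of the sizes of all admissible pairs. Let $(x_k,y_k)$, for $0\le k\le z$, be the vertices that maximize $x+\lambda y$ for some $\lambda>0$. Order them so that $x_k$ decreases. Then $x_0=y_z=Ns_0$. Vertices $k-1$ and $k$ are both maximizers for
\[
\lambda_k=\frac{x_{k-1}-x_k}{y_k-y_{k-1}},
\]
and $\lambda_k$ increases with $k$. Represent vertex $k$ by an admissible product pair $(X^k,Y^k)$. Applied to consecutive vertices, Fact 1 yields two more maximizers on the same edge. This forces $X^k\subseteq X^{k-1}$ and $Y^{k-1}\subseteq Y^k$.

Let $(a_k,b_k)$ be the size of $(\mathcal A\cap X^k,\mathcal B\cap Y^k)$. By Fact 3, $(a_0,b_0)=(s'm,0)$ and $(a_z,b_z)=(0,s'n)$. Hence
\[
u_k=\frac{a_{k-1}-a_k}{s'm},\qquad v_k=\frac{b_k-b_{k-1}}{s'n}
\]
are probability distributions on $\{1,\dots,z\}$. Fact 3 also says that each partial sum of $v$ is at most the corresponding partial sum of $u$. So $\sum_k\lambda_kv_k\ge\bar\lambda$, where $\bar\lambda=\sum_k\lambda_ku_k$. By convexity, $\sum_ku_k/\lambda_k\ge1/\bar\lambda$.

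The pair $\big(X^k+(\mathcal A\cap X^{k-1}),\ Y^{k-1}+(\mathcal B\cap Y^k)\big)$ is admissible. Its size is $(x_k+s'mu_k,\ y_{k-1}+s'nv_k)$. Maximality for $\lambda_k$ gives
\[
s'(mu_k+\lambda_knv_k)\le x_{k-1}-x_k=\lambda_k(y_k-y_{k-1}).
\]
Sum this over $k$, once as it stands and once after dividing by $\lambda_k$. We conclude that
\[
\frac{Ns_0}{s'}\ge\max\Big\{m+n\bar\lambda,\ \frac m{\bar\lambda}+n\Big\}\ge m+n .
\]

\begin{thebibliography}{99}
\bibitem{lee} K.~Lee, M.~Lam, R.~Pedarsani, D.~Papailiopoulos, and K.~Ramchandran, ``Speeding up distributed machine learning using codes,'' arXiv:1512.02673, 2015.
\bibitem{poly} Q.~Yu, M.~A. Maddah-Ali, and A.~S. Avestimehr, ``Polynomial codes: an optimal design for high-dimensional coded matrix multiplication,'' arXiv:1705.10464, 2017.
\bibitem{ent} Q.~Yu, M.~A. Maddah-Ali, and A.~S. Avestimehr, ``Straggler mitigation in distributed matrix multiplication: Fundamental limits and optimal coding,'' arXiv:1801.07487, 2018.
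\bibitem{matdot} S.~Dutta, M.~Fahim, F.~Haddadpour, H.~Jeong, V.~Cadambe, and P.~Grover, ``On the optimal recovery threshold of coded matrix multiplication,'' arXiv:1801.10292, 2018.
\bibitem{tang} L.~Tang, K.~Konstantinidis, and A.~Ramamoorthy, ``Erasure coding for distributed matrix multiplication for matrices with bounded entries,'' arXiv:1811.02144, 2018.
\bibitem{jeong} H.~Jeong, A.~Devulapalli, V.~R. Cadambe, and F.~Calmon, ``$\epsilon$-approximate coded matrix multiplication is nearly twice as efficient as exact multiplication,'' arXiv:2105.01973, 2021.
\bibitem{csa} Z.~Jia and S.~A. Jafar, ``Cross subspace alignment codes for coded distributed batch computation,'' arXiv:1909.13873, 2019.
\bibitem{openai} OpenAI, ``An upper bound of 9/4 for the matrix multiplication exponent,'' preprint, 2026.
\bibitem{uznanski} P.~Uzna\'nski, ``Rectangular matrix multiplication from polynomial products,'' preprint, 2026.
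\bibitem{avz} A.~Amanov, M.~van den Berg, and J.~Zuiddam, ``Multiplying matrices via polynomials: exposition and barriers,'' arXiv:2610.30054, 2026.
\bibitem{alman} J.~Alman, ``Kronecker products, low-depth circuits, and low-complexity rigidity,'' in \emph{Proc. STOC}, 2021.
\bibitem{kivva} B.~Kivva, ``Improved upper bounds for the rigidity of Kronecker products,'' in \emph{Proc. MFCS}, 2021.
\bibitem{avw} J.~Alman and V.~Vassilevska Williams, ``Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs,'' arXiv:2610.06783, 2026.
\bibitem{maj} R.~Majdoddin, ``Thin matrix products up to $D\le N^{0.172}$ and lossless reductions for 3SUM, Exact Triangle and APSP, with 3SUM over abelian groups and a dichotomy for coordinatewise problems,'' arXiv:2610.17420, 2026.
\bibitem{thin} ``Optimal bilinear complexity for thin rectangular matrix multiplication,'' arXiv:2612.07975, 2026.
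\bibitem{pfr} W.~T. Gowers, B.~Green, F.~Manners, and T.~Tao, ``Marton's conjecture in abelian groups with bounded torsion,'' arXiv:2404.02244, 2024.
\bibitem{small} A.~Fidalgo-D\'iaz and U.~Mart\'inez-Pe\~nas, ``Distributed matrix multiplication with straggler tolerance over very small fields,'' arXiv:2411.19065, 2024.
\bibitem{bd} R.~W. Brockett and D.~Dobkin, ``The number of multiplications required for matrix multiplication,'' \emph{SIAM J. Comput.}, vol.~5, 1976.
\bibitem{ct} T.~M. Cover and J.~A. Thomas, \emph{Elements of Information Theory}, 2nd ed. Wiley, 2006.
\bibitem{yz} R.~W. Yeung and Z.~Zhang, ``On symmetrical multilevel diversity coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~45, 1999.
\bibitem{strassen} V.~Strassen, ``The asymptotic spectrum of tensors,'' \emph{J. Reine Angew. Math.}, vol.~384, 1988.
\bibitem{tv} T.~Tao and V.~Vu, \emph{Additive Combinatorics}. Cambridge University Press, 2006.
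\bibitem{blr} E.~Ben-Sasson, S.~Lovett, and N.~Zewi, ``An additive combinatorics approach to the log-rank conjecture in communication complexity,'' arXiv:1111.5884, 2011.
\bibitem{bdl} A.~Bhowmick, Z.~Dvir, and S.~Lovett, ``New bounds for matching vector families,'' \emph{SIAM J. Comput.}, vol.~43, 2014.
\end{thebibliography}
\end{document}
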